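\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\ulambda}{\underline{\smash{\lambda}}}
\newcommand{\umu}{\underline{\smash{\mu}}}
\newcommand{\unu}{\underline{\smash{\nu}}}
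\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\title{The classification of homogeneous tensor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A vector space with multi-linear forms is homogeneous if Witt's extension theorem holds for it. Harman and Snowden showed that each signature has a unique universal homogeneous space of countable dimension. We drop universality, and classify all homogeneous spaces of finite or countable dimension over an algebraically closed field of characteristic~0. The countable ones are obtained from universal ones by taking invariants of finite groups. The finite dimensional ones have symmetry groups from a short list. The countable classification extends to perfect Brauer fields of characteristic~0 or larger than the degrees, and, for forms of odd degree, to the real numbers and all number fields. We show that it fails in characteristic~2, and we determine the fields over which every polynomial functor has a universal homogeneous space.
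\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the tensor spaces that satisfy Witt's extension theorem. Over an algebraically closed field of characteristic~0, we give a complete answer in finite and countable dimension, for all signatures. We first recall the problem, and then state our results and compare them with earlier work.

\subsection{Tensor spaces}

Let $d$ be a positive integer and $k$ a field in which $d!$ is invertible. (In characteristic~0, we take $d$ as large as needed.) A \emph{tuple} is a finite, possibly empty, list $\ulambda=[\lambda_1,\ldots,\lambda_r]$ of partitions with sizes between~1 and~$d$. Let $\bS_{\ulambda}$ be the sum of the Schur functors $\bS_{\lambda_i}$, and put $\bA^{\ulambda}(V)=\bS_{\ulambda}(V)^*$. An element $\omega$ of $\bA^{\ulambda}(V)$ is a \emph{$\ulambda$-structure}, and $(V,\omega)$ is a \emph{$\ulambda$-space}. The words ``finite'' and ``countable'' refer to $\dim V$, and the latter means $\dim V=\aleph_0$.

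The space $V$ is \emph{universal} if each finite $\ulambda$-space embeds into it. It is \emph{homogeneous} if any two embeddings $i,j$ of a finite $\ulambda$-space satisfy $j=gi$ for some $g \in \Aut(V)$. The main theorem of Harman and Snowden \cite[Theorem~3.8, Remark~1.2]{HS1} states that there is a countable universal homogeneous $\ulambda$-space $V_{\ulambda}$, unique up to isomorphism. We write $G_{\ulambda}$ for its automorphism group.

In \cite[\S 3.3]{HS1}, they pose the problem of classifying homogeneous spaces that need not be universal. For graphs, the corresponding problem was solved by Gardiner \cite{Gar} in the finite case and Lachlan--Woodrow \cite{LW} in the countable case. Harman and Snowden suggest that, in infinite dimension and over an algebraically closed field, one may only get universal spaces with some zero forms appended. We will see that there are many more.

\subsection{Countable spaces}

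A \emph{morphism} $\phi \colon \bA^{\umu} \to \bA^{\ulambda}$ is a polynomial map $\bA^{\umu}(U) \to \bA^{\ulambda}(U)$ that is natural in $U$. It turns a $\umu$-space $(V,\eta)$ into a $\ulambda$-space $\phi(V)=(V,\phi(\eta))$. By the \emph{fibers} of $\phi$ we mean the non-empty fibers of the maps $\bA^{\umu}(U) \to \bA^{\ulambda}(U)$, for finite $U$. If the partition $\tau$ occurs $m_\tau$ times in $\umu$, then $\GL_{\umu}=\prod_\tau \GL_{m_\tau}(k)$ acts on $\bA^{\umu}$ by taking linear combinations of forms.

\begin{maintheorem} \label{thmA}
Let $k$ be algebraically closed of characteristic~0. A countable $\ulambda$-space $V$ is homogeneous if and only if $V \cong \phi(V_{\umu})$ for a morphism $\phi \colon \bA^{\umu} \to \bA^{\ulambda}$ whose fibers are the orbits of a finite subgroup $\Gamma \subset \GL_{\umu}$. Moreover:
\begin{enumerate}[(a)]
\item $V$ determines $\umu$ up to order, and $\phi$ up to an automorphism of $\bA^{\umu}$.
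\item There is an exact sequence $1 \to G_{\umu} \to \Aut(V) \to \Gamma \to 1$.
\item Every pair $(\umu,\Gamma)$ occurs for some $\ulambda$.
\end{enumerate}
\end{maintheorem}

The space $V_{\ulambda}$ is the case where $\phi$ is the identity. For a non-universal example, let $(f,g)$ be the universal homogeneous pair of cubic forms. Then $(f+g,fg)$ is homogeneous, with $\Gamma$ of order two. For a single polynomial, the theorem gives the following.

\begin{corollary} \label{cor:forms}
Let $k$ be algebraically closed of characteristic~0. The homogeneous forms of degree $d$ on a countable space are, up to isomorphism, $0$ and the powers $g^m$, where $m$ divides $d$ and $g$ is the form on $V_{[(d/m)]}$.
\end{corollary}

Here ``homogeneous'' has the sense defined above. The corollary corrects \cite[Proposition~3.13]{HS1}, which omits the cases $m>1$.

\subsection{Finite spaces}

Our second theorem is a converse to Witt's theorem.

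\begin{maintheorem} \label{thmB}
Let $k$ be algebraically closed of characteristic~0, and let $V$ be a finite dimensional vector space. A subgroup $G \subset \GL(V)$ is the automorphism group of a homogeneous structure on $V$, of some signature, if and only if one of the following holds:
\begin{enumerate}[(a)]
\item $G$ consists of all elements that preserve a given subspace $W$ and act on $V/W$ through a given finite subgroup of $\GL(V/W)$.
\item $G$ is generated by a finite group of scalars and one of $\SL(V)$, $\Sp(V)$, $\bO(V)$.
\item $\dim V=2$, and $G$ is a closed subgroup with identity component $\SO(V)$ that interchanges the two isotropic lines.
\end{enumerate}
\end{maintheorem}

Given $G$, the corresponding structures are, by definition, the $G$-invariant ones that separate the $G$-orbits of linearly independent tuples.

\subsection{Other fields}

Recall that $k$ is a \emph{Brauer field} if, for each $e$, every diagonal form of degree $e$ in sufficiently many variables has a non-trivial zero. It is a \emph{Birch field} if this holds for odd $e$. Algebraically closed, finite, $p$-adic and totally imaginary number fields are Brauer \cite[\S 2]{BDS}. The real numbers and all number fields are Birch \cite{LS}.

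For a morphism $\phi$ with source $\bA^{\umu}$, let $\Gamma_\phi$ be the group of automorphisms $\sigma$ of $\bA^{\umu}$ with $\phi\sigma=\phi$. We call $\phi$ \emph{separating} if its fibers are the orbits of $\Gamma_\phi$.

\begin{maintheorem}[Theorem~\ref{thm:count}] \label{thmC}
Suppose that either
\begin{enumerate}[(i)]
\item $k$ is a perfect Brauer field in which $d!$ is invertible, or
\item $k$ is a Birch field of characteristic~0 and each $\lambda_i$ has odd size.
\end{enumerate}
Then $\phi \mapsto \phi(V_{\umu})$ is a bijection between separating morphisms to $\bA^{\ulambda}$, up to isomorphism of the source, and countable homogeneous $\ulambda$-spaces, up to isomorphism.
\end{maintheorem}

The parity condition in (ii) cannot be dropped. The real form $\sum_{i \ge 1} x_i^2$ is homogeneous and has no isotropic vector, so it is not of the form $\phi(V_{\umu})$. The condition on $d!$ cannot be dropped either (Proposition~\ref{prop:char2}). We have no classification in these two situations. The existence theorem of \cite{HS1} does survive in small characteristic, as suspected in \cite[Remark~1.2]{HS1}, under a sharp condition on the field.

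\begin{maintheorem} \label{thmD}
Let $k$ be any field of characteristic $p>0$. A countable universal homogeneous $F$-space exists for every strict polynomial functor $F$ with $F(0)=0$ if and only if $[k:k^p] \le \aleph_0$. It is unique whenever it exists.
\end{maintheorem}

\subsection{Relation to previous work}

The closest result is in \cite{HS2}. Over an algebraically closed field of characteristic~0, it shows that each Zariski class contains a unique countable \emph{weakly homogeneous} space, for which the extension property is only required of generic subspaces. The idea of building such spaces from $V_{\umu}$ comes from there. Theorem~\ref{thmA} decides which of them are homogeneous. Danelon and Snowden classify the irreducible multi-quadratic spaces and the universal biquadratic spaces of length two \cite{DS1}, and compute the invariants of $G_{\umu}$ \cite{DS2}.

Our proofs use the spaces $V_{\umu}$ and the theory of strength \cite{AH,ESS,KZ,BDDE,BDS,LS}. Writing a structure as $\phi(\eta)$, with $\eta$ of infinite strength, is the regularization procedure of \cite{AH} and \cite[\S 9]{BDES}. The difficulty is that $\eta$ is not canonical. For example, $\ell_1q_1+\ell_2q_2$ does not change if $(q_1,q_2)$ is replaced by $(q_1+\ell_2\ell,\,q_2-\ell_1\ell)$, for any linear form $\ell$. We show that the vanishing locus of a minimal $\eta$ is nonetheless preserved by automorphisms. This uses an equivariant form of Zariski's lemma on derivations \cite[Lemma~4]{Zar}. Homogeneity then forces $\phi$ to have no non-trivial zero, and this removes all ambiguities like the one above.

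\subsection{Notation}

\begin{description}[align=right,labelwidth=2.2cm,leftmargin=!]
\item[$R_{\umu}$] The algebra $\Sym(\bS_{\umu})$, with $\bS_\tau$ in degree $|\tau|$.
\item[$\phi^*$] The map $R_{\ulambda} \to R_{\umu}$ that defines $\phi \colon \bA^{\umu} \to \bA^{\ulambda}$.
\item[$\cP(U)$] The ring of forms on $\Hom(U,V)$ (\S \ref{ss:forms}).
\item[$G^0$] The identity component of an algebraic group $G$.
\end{description}

\section{Presentations of tensor spaces}

In this section and the next, $k$ is perfect, $d!$ is invertible, and $V$ is countable. Polynomial functors and their maps are strict in the sense of \cite{FS}; this only matters over finite fields. In degrees $\le d$, the category of polynomial functors is semi-simple, and its simple objects are the Schur functors.

The \emph{linear part} of a morphism $\psi$ is the map that $\psi^*$ induces on generators modulo products. If it is invertible then so is $\psi$, by the graded Nakayama lemma and a comparison of Hilbert series.

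\subsection{Non-degenerate structures} \label{ss:forms}

Let $M=\bigcup M_n$ be a countable vector space, with the $M_n$ finite and increasing. The \emph{ring of forms} on $M$ is the inverse limit, in graded rings, of the rings $\Sym(M_n^*)$. We say that forms of positive degree are \emph{independent} if they are linearly independent modulo the square of the irrelevant ideal. The ring of forms is a graded polynomial ring \cite[Theorem~1.1]{ESS}. Hence independent forms are algebraically independent.

For a finite space $U$, let $\cP(U)$ be the ring of forms on $\Hom(U,V)$. For $e \le d$, the Cauchy decomposition gives
\[
\cP(U)_e=\bigoplus_{|\tau|=e} \bS_\tau(U) \otimes \bS_\tau(V)^*.
\]
Thus a $\umu$-structure $\eta$ on $V$ is the same as a natural map $\bS_{\umu} \to \cP$, or a natural algebra map $\eta^\sharp \colon R_{\umu} \to \cP$; compare \cite[\S 2.3]{DS2}. Explicitly, $\eta^\sharp(h)$ is the form $v \mapsto h(v^*\eta)$. We have $\phi(\eta)^\sharp=\eta^\sharp\phi^*$.

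We call $\eta$ \emph{non-degenerate} if $\bS_{\umu} \to \cP_+/\cP_+^2$ is injective. In this case the coordinates of $v^*\eta$ are independent forms in $v$, and so $\eta^\sharp$ is injective. In particular,
\begin{equation} \label{eq:cancel}
\text{if $\eta$ is non-degenerate and $\phi(\eta)=\phi'(\eta)$ then $\phi=\phi'$.}
\end{equation}

\begin{lemma} \label{lem:extend}
Let $\eta$ be a non-degenerate $\umu$-structure on $V$, and let $\omega$ be any structure on $V$. Then there are a $\unu$-structure $\xi$ and a morphism $\psi$ such that $(\eta,\xi)$ is non-degenerate and $\omega=\psi(\eta,\xi)$.
\end{lemma}

\begin{proof}
Choose a subfunctor $\cT \subset \cP_1 \oplus \cdots \oplus \cP_d$ that is complementary to $\cP_+^2$ in these degrees and contains $\eta^\sharp(\bS_{\umu})$. The map $\Sym(\cT) \to \cP$ is onto in degrees $\le d$, so $\omega^\sharp$ lifts through it. The lift lands in $\Sym(\cT_0)$ for some finite length $\cT_0 \subset \cT$ containing $\bS_{\umu}$. Write $\cT_0=\bS_{\umu} \oplus \bS_{\unu}$.
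\end{proof}

The \emph{magnitude} of a tuple is $(n_d,\ldots,n_1)$, where $n_e$ counts its partitions of size $e$. Magnitudes are well-ordered lexicographically. A \emph{presentation} of $\omega$ is an expression $\omega=\phi(\eta)$, where $\eta$ is a $\umu$-structure on $V$. It is \emph{minimal} if $\umu$ has the least possible magnitude.

\begin{lemma} \label{lem:nondeg}
A $\umu$-structure $\eta$ is non-degenerate if it occurs in a minimal presentation, or if it is universal.
\end{lemma}

\begin{proof}
Suppose $\eta$ is degenerate. Write $\bS_{\umu}=K \oplus L$, where $L$ is simple, of degree $e$ say, and maps into $\cP_+^2$. By semi-simplicity, the map $L \to \cP$ lifts to $\cT \otimes \cT$ for some finite length $\cT \subset \cP_1 \oplus \cdots \oplus \cP_{e-1}$. Hence $\eta=\psi(\eta')$ for a $\umu'$-structure $\eta'$, where $\bS_{\umu'}=K \oplus \cT$.

Since $\umu'$ has smaller magnitude than $\umu$, no presentation $\phi(\eta)$ is minimal. Also $\dim \bA^{\umu'}(U)<\dim \bA^{\umu}(U)$ for large $U$. So $\psi$ is not onto on $k$-points, and $\eta$ is not universal.
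\end{proof}

\subsection{Universality}

The \emph{strength} of a form is the least $s$ such that it is a sum of $s$ products of forms of smaller degree. The strength of a list of forms is the least strength of a non-trivial linear combination of members of equal degree. We compute it over $\overline{k}$. We use the following results. Let $f=(f_1,\ldots,f_r)$ be forms of degree $\le d$ on a finite space, with strength sufficiently large in terms of $k$, $r$ and $d$.
\begin{itemize}
\item The ideal $(f)$ is prime over $\overline{k}$ \cite[Theorem~A]{AH}.
\item The $k$-points are Zariski dense in the variety $f=0$ if $k$ is an infinite Brauer field \cite[Theorem~1.4]{BDS}, or if $k$ is a Birch field of characteristic~0 and all degrees are odd \cite[Theorem~1.4]{LS}.
\item If $k$ is finite then $f$ takes every value in $k^r$ \cite[Proposition~3.1]{KZ}.
\end{itemize}

\begin{lemma} \label{lem:points}
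Let $f_1,\ldots,f_r,h_1,\ldots,h_s$ be independent forms of degree $\le d$ on a countable space $M$. Suppose that $k$ is Brauer, or that $k$ is Birch of characteristic~0 and the $f_i$ have odd degree. Then some $v \in M$ has $f_i(v)=0$ and $h_j(v) \ne 0$ for all $i$ and $j$.
\end{lemma}

\begin{proof}
Regard $(f,h)$ as a $\umu$-structure on $M$, where $\umu$ consists of one-row partitions. A non-zero subfunctor of $\bS_{\umu}$ is non-zero on $U=k$, so this structure is non-degenerate.

Fix $U$. The kernels of the maps from $R_{\umu}(U)$ to the coordinate rings of $\Hom(U,M_n)$ form a descending chain of primes with intersection zero. Hence $\Hom(U,M_n) \to \bA^{\umu}(U)$ is dominant for large $n$. By a dimension count, lists of strength below a given bound are not dense in $\bA^{\umu}(U)$ when $U$ is large. Pull-back does not increase strength, so the strength of $(f,h)$ on $M_n$ tends to infinity.

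Restrict to $M_n$ with $n$ large. If $k$ is finite, we are done. Otherwise, $(f)$ is prime, and it contains no $h_j$ because the strength exceeds $r$. Thus $h_1\cdots h_s$ does not vanish identically on the variety $f=0$, where the $k$-points are dense.
\end{proof}

The next statement is the universality theorem of \cite{KZ,BDDE}, over the fields that we need. Its extension to Brauer fields is announced in \cite{BDS}.

\begin{proposition} \label{prop:univ}
Let $\eta$ be a non-degenerate $\umu$-structure on $V$. Suppose that $k$ is Brauer, or that $k$ is Birch of characteristic~0 and all partitions in $\umu$ have odd size. Then $\eta$ is universal.
\end{proposition}

\begin{proof}
Let $y \in \bA^{\umu}(k^n)$. Choose linear forms $x_1,\ldots,x_n$ on $V$ such that $(\eta,x)$ is non-degenerate. The conditions $v^*\eta=y$ and $x_i(v_j)=\delta_{i,j}$ on $v \in V^n$ have the shape $f_a(v)=c_a$, where the $f_a$ are independent forms. Choose a linear form $\ell$ on $V^n$ independent from them. By Lemma~\ref{lem:points}, the forms $f_a-c_a\ell^{\deg f_a}$ have a common zero $v$ with $\ell(v) \ne 0$. Then $v/\ell(v)$ is an embedding of $(k^n,y)$.
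\end{proof}

\section{Countable homogeneous spaces}

\subsection{The classification}

The following is the full form of Theorem~\ref{thmC}.

\begin{theorem} \label{thm:count}
Assume (i) or (ii) of Theorem~\ref{thmC}.
\begin{enumerate}[(a)]
\item If $\phi \colon \bA^{\umu} \to \bA^{\ulambda}$ is separating then $\phi(V_{\umu})$ is homogeneous, and its automorphism group is an extension of $\Gamma_\phi$ by $G_{\umu}$.
\item Separating morphisms $\phi$ and $\phi'$ give isomorphic spaces if and only if $\phi'=\phi\sigma$ for an isomorphism $\sigma$.
\item Every countable homogeneous $\ulambda$-space comes from a separating morphism.
\end{enumerate}
\end{theorem}

The proof needs three lemmas. The first is the key one.

\begin{lemma} \label{lem:key}
Let $\omega=\phi(\eta)$ be a minimal presentation, and let $g \in \Aut(V,\omega)$. Then $g^*\eta=\psi(\eta,\xi)$ for a structure $\xi$ and a morphism $\psi \colon \bA^{\umu} \times \bA^{\unu} \to \bA^{\umu}$ with $\psi(0,z)=0$ identically.
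\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:extend} and~\ref{lem:nondeg}, we can write $g^*\eta=\psi(\eta,\xi)$ with $(\eta,\xi)$ non-degenerate. Since $\phi(g^*\eta)=\phi(\eta)$, we have $\phi(\psi(y,z))=\phi(y)$ by \eqref{eq:cancel}. Suppose that $\psi(0,z)$ is not identically zero. We will find a presentation of smaller magnitude.

\emph{Step 1: normalization.} Put $\psi_0(y)=\psi(y,0)$. Then $\omega=\phi(\psi_0(\eta))$ is also a minimal presentation, so $\psi_0(\eta)$ is non-degenerate. Therefore the linear part of $\psi_0$ is injective, and $\psi_0$ is an automorphism. After replacing $\psi$ by $\psi_0^{-1}\psi$, we may assume $\psi(y,0)=y$.

\emph{Step 2: a derivation.} Let $B=R_{\umu} \otimes R_{\unu}$, and let $u$ be the $R_{\unu}$-algebra endomorphism of $B$ that extends $\psi^*$. It preserves total degree, and $u-1$ raises the $R_{\unu}$-degree. So $u$ is an automorphism, unipotent in each degree. It fixes $\phi^*(\bS_{\ulambda})$ pointwise. Let $E$ be the derivation of $B$ that multiplies $R_{\umu} \otimes (R_{\unu})_j$ by $j$. Then $D=u^{-1}Eu$ is a natural derivation $R_{\umu} \to B$ that preserves degree and kills $\phi^*(\bS_{\ulambda})$.

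Let $\epsilon \colon B \to R_{\unu}$ be the map that sets $y=0$. By assumption, $\epsilon u$ is non-zero on $\bS_{\umu}$; let $e$ be the least degree in which this happens. Let $I \subset B$ be the ideal generated by the summands of $\bS_{\umu}$ of degree $<e$. It is stable under $E$. It is stable under $u$ by the choice of $e$, and so also under $u^{-1}$ by unipotence. For $x$ in $\bS_{\umu}$ of degree $e$, we have $u(x) \equiv x+\epsilon u(x)$ modulo $I$. Hence $D(x) \equiv e \cdot \epsilon u(x)$ modulo $I$. Since $e \le d$ is invertible, $\epsilon D$ is non-zero on the degree $e$ part of $\bS_{\umu}$.

Choose a natural projection $\rho$ of $R_{\unu}$ onto a simple summand $L$ of degree $e$ such that $\ell=\rho\epsilon D \colon \bS_{\umu} \to L$ is non-zero. Then $\partial=(1 \otimes \rho)D$ is a natural derivation $R_{\umu} \to R_{\umu} \otimes L$ that kills $\phi^*(\bS_{\ulambda})$.

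\emph{Step 3: removing a summand.} Extend $\partial$ to a $\Sym(L)$-linear derivation of $R_{\umu} \otimes \Sym(L)$. It preserves total degree and lowers the $R_{\umu}$-degree. Thus $\exp(\partial)=\sum_{j \le d} \partial^j/j!$ is multiplicative in degrees $\le d$, and agrees there with a natural algebra map $\chi \colon R_{\umu} \to R_{\umu} \otimes \Sym(L)$. This map fixes $\phi^*(\bS_{\ulambda})$, and its linear part is $x \mapsto x+\ell(x)$.

Let $K=\ker \ell$. Let $\kappa \colon R_{\umu} \to \Sym(K)$ be induced by a projection $\bS_{\umu} \to K$, and put
\[
\theta=(\kappa \otimes 1)\chi \colon R_{\umu} \to \Sym(K \oplus L).
\]
The linear part of $\theta$ is $(\kappa,\ell)$, so $\theta$ is an isomorphism. It carries $\phi^*(\bS_{\ulambda})$ into $\Sym(K)$. Thus $\phi$ factors through the space of $K$-structures. As $K$ has one summand fewer than $\bS_{\umu}$, this contradicts minimality.
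\end{proof}

We call $\phi$ \emph{anisotropic} if $\phi(y)=0$ implies $y=0$, for all $y \in \bA^{\umu}(U)$ and all finite $U$. Automorphisms of $\bA^{\umu}$ fix $0$, so a separating morphism is anisotropic.

\begin{lemma} \label{lem:rigid}
Suppose $\phi(\eta)=\phi'(\eta')$, where $\phi$ is anisotropic and $\eta'$ is non-degenerate. Then $\eta=\sigma(\eta')$ for a unique morphism $\sigma$, and $\phi\sigma=\phi'$.
\end{lemma}

\begin{proof}
We first show that a polynomial curve $c(t)$ in $\bA^{\umu}(U)$ is constant if $\phi(c(t))$ is. Suppose it is not. Let $c_e$ be the part of $c$ dual to the summands of degree $e$, and let $a>0$ be the maximum of $\deg_t(c_e)/e$. Let $w_e$ be the coefficient of $t^{ae}$ in $c_e$, taken to be zero if $ae$ is not an integer. Then $w=(w_e)$ is non-zero. The degree $e$ part of $\phi(w)$ is the coefficient of $t^{ae}$ in the degree $e$ part of $\phi(c(t))$, which is zero. This contradicts anisotropy.

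Now write $\eta=\psi(\eta',\xi)$ with $(\eta',\xi)$ non-degenerate. By \eqref{eq:cancel}, we have $\phi(\psi(y,z))=\phi'(y)$. Applying the first paragraph to $c(t)=\psi(y,tz)$ gives $\psi(y,z)=\psi(y,0)$ for all $k$-points $y$ and $z$. So $\sigma(y)=\psi(y,0)$ has the required properties. It is unique by \eqref{eq:cancel}.
\end{proof}

In particular, suppose that $\phi$ is anisotropic, $\eta$ is non-degenerate, and $g$ preserves $\phi(\eta)$. Then
\begin{equation} \label{eq:sigma}
g^*\eta=\sigma_g(\eta)
\end{equation}
for a unique $\sigma_g$, and $\phi\sigma_g=\phi$. Uniqueness gives $\sigma_{gh}=\sigma_g\sigma_h$. Hence $g \mapsto \sigma_g$ is a homomorphism to $\Gamma_\phi$, with kernel $\Aut(V,\eta)$.

\begin{lemma} \label{lem:odd}
Assume (i) or (ii). If $(V,\omega)$ is homogeneous and $\omega=\phi(\eta)$ is a minimal presentation, then $\eta$ is universal.
\end{lemma}

\begin{proof}
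The structure $\eta$ is non-degenerate. By Proposition~\ref{prop:univ}, it is enough to show that in case (ii) it has no component of even degree. Suppose it has one, and fix a large $n$. Choose linear forms $x_1,\ldots,x_n$ with $(\eta,x)$ non-degenerate. Apply Lemma~\ref{lem:points} on $V^n$ as follows. The $f$'s are the odd degree coordinates of $v^*\eta$ and the $x_i(v_j)$ with $i \ne j$. The $h$'s are one even degree coordinate of $v^*\eta$ and the $x_i(v_i)$. We obtain an $n$-dimensional subspace $A \subset V$ on which all odd components of $\eta$ vanish, but $\eta$ does not.

Since $\omega$ has only odd degrees, it vanishes on $A$. So each element of $\GL(A)$ extends to an automorphism $g$ of $(V,\omega)$. Let $\tau$ be a partition of least size such that some $\tau$-form in $\eta$ is non-zero on $A$. Let $N \subset \bS_\tau(A)^*$ be the span of the $\tau$-forms in $\eta|_A$.

Write $g^*\eta=\psi(\eta,\xi)$ as in Lemma~\ref{lem:key}. Every monomial in $\psi$ involves $\eta$. So in degree $|\tau|$, the only terms that survive on $A$ are those linear in $\eta$. It follows that $N$ is stable under $\GL(A)$. But $\bS_\tau(A)^*$ is irreducible, and $\dim N$ is positive and bounded independently of $n$. This is impossible for large $n$.
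\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Write $V_{\umu}=(V,\eta)$ in (a) and (b). The structure $\eta$ is non-degenerate by Lemma~\ref{lem:nondeg}. An isomorphism with source $\bA^{\umu}$ takes $V_{\umu}$ to a universal homogeneous space.

(a) By the uniqueness of $V_{\umu}$, each $\sigma \in \Gamma_\phi$ satisfies $\sigma(\eta)=g^*\eta$ for some $g \in \GL(V)$. This $g$ preserves $\phi(\eta)$. So the homomorphism defined by \eqref{eq:sigma} is onto, which gives the extension.

Let $i,j \colon U \to V$ be injections with $i^*\phi(\eta)=j^*\phi(\eta)$. As $\phi$ is separating, $j^*\eta=\sigma_g(i^*\eta)=(gi)^*\eta$ for some automorphism $g$ of $\phi(V_{\umu})$. Since $V_{\umu}$ is homogeneous, $j=hgi$ for some $h \in G_{\umu}$. Thus $\phi(V_{\umu})$ is homogeneous.

(b) If $\phi'=\phi\sigma$ then the spaces are isomorphic, by the uniqueness of $V_{\umu}$. Conversely, if the spaces are isomorphic, we may assume $\phi(\eta)=\phi'(\eta')$ on $V$, with $\eta'$ also universal. Lemma~\ref{lem:rigid} gives $\eta=\sigma(\eta')$ and $\eta'=\sigma'(\eta)$, with $\phi\sigma=\phi'$. By \eqref{eq:cancel}, $\sigma$ and $\sigma'$ are inverse.

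(c) Let $(V,\omega)$ be homogeneous, and choose a minimal presentation $\omega=\phi(\eta)$. Then $\eta$ is universal by Lemma~\ref{lem:odd}. Let $y,y' \in \bA^{\umu}(U)$ satisfy $\phi(y)=\phi(y')$. Choose injections $i,j \colon U \to V$ with $i^*\eta=y$ and $j^*\eta=y'$. By homogeneity, $j=gi$ for an automorphism $g$ of $(V,\omega)$, and so $y'=i^*g^*\eta$.

First take $y=0$. Lemma~\ref{lem:key} gives $y'=\psi(0,i^*\xi)=0$, so $\phi$ is anisotropic. For general $y$, we can now use \eqref{eq:sigma}, which gives $y'=\sigma_g(y)$. Hence $\phi$ is separating.

By (a), the space $\phi(V_{\umu})$ is homogeneous. The same finite spaces embed in it as in $(V,\omega)$, namely the spaces $(U,\phi(y))$. Applying \cite[Proposition~A.7(b)]{HS1} to the category of these finite spaces, we get $(V,\omega) \cong \phi(V_{\umu})$.
\end{proof}

\begin{example}
The group $\Gamma_\phi$ can be infinite. Let $Q$ be an anisotropic quadratic form on $k^r$, and let $\phi$ take linear forms $\ell_1,\ldots,\ell_r$ to $Q(\ell_1,\ldots,\ell_r)$. Two maps $U \to k^r$ with the same pull-back of $Q$ have the same kernel. By Witt's theorem, $\phi$ is separating, and $\Gamma_\phi$ is the orthogonal group of $Q$.
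\end{example}

\subsection{Algebraically closed fields}

Now let $k$ be algebraically closed of characteristic~0.

\begin{lemma} \label{lem:noether}
Each finite subgroup $\Gamma \subset \GL_{\umu}$ admits a morphism $\phi$ whose fibers are the $\Gamma$-orbits. Any such $\phi$ has $\Gamma_\phi=\Gamma$.
\end{lemma}

\begin{proof}
Let $\bS_{\ulambda}$ be the part of $R_{\umu}^\Gamma$ in degrees $1,\ldots,d|\Gamma|$. By Noether's bound, it generates $R_{\umu}(U)^\Gamma$ for every $U$. Invariants of a finite group separate its orbits, so the inclusion defines a suitable $\phi$.

An element of $\Gamma_\phi$ agrees at each point of $\bA^{\umu}(k^d)$ with some element of $\Gamma$. As this variety is irreducible, it agrees with a single element everywhere. Evaluation on $k^d$ is faithful in degrees $\le d$, so $\Gamma_\phi=\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\phi$ be separating. It is graded and anisotropic, so $R_{\umu}(k^d)$ is finite over the image of $\phi^*$. The group $\Gamma_\phi$ acts faithfully on this domain and fixes that subring, so it is finite by Galois theory. By averaging, $(R_{\umu})_+^2$ has a $\Gamma_\phi$-stable natural complement in $(R_{\umu})_+$. Taking this complement as the generating copy of $\bS_{\umu}$ conjugates $\Gamma_\phi$ into $\GL_{\umu}$. Everything now follows from Theorem~\ref{thm:count} and Lemma~\ref{lem:noether}.
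\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forms}]
Let $\phi \colon \bA^{\umu} \to \bA^{[(d)]}$ be separating. A $(d)$-form is determined by its restrictions to lines, whereas a $\tau$-form vanishes on all lines if $\tau$ has two or more rows. Since $\phi$ is anisotropic, $\umu$ consists of one-row partitions, say $r$ of them. On $U=k$, we get a weighted homogeneous polynomial in $r$ variables with no non-trivial zero, so $r \le 1$. If $r=0$ the form is zero. If $r=1$ then $\phi(g)=g^m$ after rescaling. Conversely, the fibers of $g \mapsto g^m$ are the orbits of the $m$th roots of unity.
\end{proof}

\section{Finite homogeneous spaces}

In this section, $k$ is algebraically closed of characteristic~0. We prove Theorem~\ref{thmB}.

\subsection{Null subspaces}

Let $(V,\omega)$ be a finite homogeneous space, and let $G=\Aut(V)$. A subspace is \emph{null} if $\omega$ vanishes on it. For $v_1,\ldots,v_n \in V$, let $\pi(v_1,\ldots,v_n)$ be the pull-back of $\omega$ to $k^n$. Let $C \subset V$ be the closed cone defined by $\pi(v)=0$, and let $W$ be its span. We use two observations.
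\begin{itemize}
\item By homogeneity, $G$ is transitive on $C \setminus \{0\}$, and the stabilizer of a null subspace $A$ maps onto $\GL(A)$.
\item Let $\gamma$ be a cocharacter of $G$, and write $V=V_+ \oplus V_0 \oplus V_-$ according to the signs of its weights. Letting $\gamma(t)$ tend to its limits shows that $V_+$ and $V_-$ are null, and that the structure on $V_+ \oplus V_0$ is pulled back from $V_0$.
\end{itemize}

\begin{lemma} \label{lem:fin1}
If $W$ is null then $G$ is as in Theorem~\ref{thmB}(a).
\end{lemma}

\begin{proof}
A finite space with no non-zero null vector has a finite automorphism group, because $v \mapsto \pi(v)$ is then a finite map. This handles the case $W=0$.

Otherwise, $G$ maps onto $\GL(W)$, so some cocharacter acts on $W$ with a single positive weight. Since $V_\pm \subset W$, we have $V_+=W$ and $V_-=0$. Thus $\omega$ is pulled back from $V/W \cong V_0$, which has no non-zero null vector. So $G$ is the full preimage of the finite group $\Aut(V/W)$.
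\end{proof}

From now on, assume that $W$ is not null. Then $C \ne 0$, so $G$ is infinite.

\begin{lemma} \label{lem:fin2}
The group $G^0$ is reductive and fixes no non-zero vector.
\end{lemma}

\begin{proof}
Let $H$ be the unipotent radical. By Borel's theorem it fixes a point of $\bP C$, and so a non-zero vector of $C$. Since $H$ is normal in $G$, it fixes $W$ pointwise.

Suppose $X \in \operatorname{Lie}(H)$ is non-zero. Choose $v$ with $a=Xv \ne 0$ and $X^2v=0$. For $w_1,\ldots,w_n \in W$ and $t \ne 0$, applying $\exp(X/t)$ gives
\[
\pi(tv,w_1,\ldots,w_n)=\pi(tv+a,w_1,\ldots,w_n).
\]
Setting $t=0$, we find $\pi(a,w_1,\ldots,w_n)=\pi(0,w_1,\ldots,w_n)$. In particular $a \in C$, and by transitivity the identity holds for all $a \in C$. Take a basis of $W$ contained in $C$, and replace its members by $0$ one at a time. This shows that $W$ is null, a contradiction. So $H$ is trivial.

Suppose $G^0$ fixes $v \ne 0$. The fiber of $\pi \colon V \to \bA^{\ulambda}(k)$ through $v$ lies in the finite set $Gv \cup \{0\}$. So $\pi$ is generically finite, and $G^0$ fixes a dense set of vectors. This is impossible, since $G$ is infinite.
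\end{proof}

Let $T$ be a maximal torus of $G$, and let $r$ be its dimension.

\begin{lemma} \label{lem:fin3}
The weights of $V$ that are positive on a given cocharacter of $T$, listed with multiplicity, are linearly independent. In particular, $V$ has at most $2r$ non-zero weights.
\end{lemma}

\begin{proof}
The space $V_+$ is null. Its stabilizer contains $T$ and maps onto $\GL(V_+)$, so $T$ maps onto a maximal torus of $\GL(V_+)$. For the last claim, use a generic cocharacter and its inverse.
\end{proof}

\subsection{The classification}

The connected components of $\bP C$ are $G^0$-orbits, since $G$ is transitive on it.

\begin{lemma} \label{lem:fin4}
If $V$ is reducible under $G^0$ then $G$ is as in Theorem~\ref{thmB}(c).
\end{lemma}

\begin{proof}
Write $V=V' \oplus V''$ with both summands non-zero. By Lemma~\ref{lem:fin2}, each has a non-zero weight. Let $v' \in V'$ and $v'' \in V''$ be weight vectors, with non-zero weights $\alpha$ and $\beta$. If $\beta$ is not a negative multiple of $\alpha$, then some cocharacter is positive on both. The line joining $[v']$ and $[v'']$ then lies in $\bP C$, and so in one $G^0$-orbit. This is impossible, as the orbit of $[v']$ stays in $\bP V'$.

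So the non-zero weights of $V'$ lie on one ray, and those of $V''$ on the opposite ray. By Lemma~\ref{lem:fin3}, each summand has just one non-zero weight, of multiplicity one. Thus $r=1$. The Weyl group fixes $\alpha$, so $G^0=T$, and Lemma~\ref{lem:fin2} gives $\dim V=2$.

Since $\bP V$ is not a single $T$-orbit, $C$ is the union of the two weight lines, and $G$ interchanges them. An element that does so normalizes $T$ and exchanges $\alpha$ and $\beta$. Hence $\beta=-\alpha$ and $T=\SO(V)$.
\end{proof}

\begin{lemma} \label{lem:fin5}
If $V$ is irreducible under $G^0$ then $G$ is as in Theorem~\ref{thmB}(b).
\end{lemma}

\begin{proof}
As $V$ is not null, $G$ contains only finitely many scalars, so $G^0$ is semi-simple. The only closed $G^0$-orbit in $\bP V$ is that of the highest weight line, so this orbit is $\bP C$. Its $T$-fixed points are the extremal weight lines. Every weight vector of non-zero weight lies in $C$, so all non-zero weights are extremal.

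Suppose $G^0$ is not almost simple, and write $V=V' \otimes V''$ accordingly. Neither factor has a zero weight, as this would give a non-zero weight of $V$ that is not extremal. If $V'$ had two weights $\alpha_1,\alpha_2$ positive on one cocharacter, then for any two weights $\beta_1,\beta_2$ of $V''$, the four weights $\alpha_i+\beta_j$ would violate Lemma~\ref{lem:fin3}. Hence $\dim V'=2$. Likewise $\dim V''=2$, and $G^0=\SO_4$.

Suppose $G^0$ is almost simple. Then either $V$ is minuscule, or its non-zero weights are the short roots (all roots, in the simply laced case). The numbers of non-zero weights are as follows \cite{Bou}:
\[
\begin{array}{l|ccccccccc}
 & A_r & B_r & C_r & D_r & E_6 & E_7 & E_8 & F_4 & G_2 \\ \hline
\text{minuscule} & \binom{r+1}{i} & 2^r & 2r & 2r,\ 2^{r-1} & 27 & 56 & - & - & - \\
\text{short roots} & r(r+1) & 2r & 2r(r-1) & 2r(r-1) & 72 & 126 & 240 & 24 & 6
\end{array}
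\]
The entries that are at most $2r$ give the standard representations of the classical groups, their duals, and low rank cases with image $\SO_3$, $\Sp_4$, $\SO_5$, $\SO_6$ or $\SO_8$. Thus $G^0$ is always $\SL(V)$, $\Sp(V)$, or $\SO(V)$ with $\dim V \ge 3$.

In the first two cases, the normalizer of $G^0$ is $k^\times G^0$, and we are done. In the third it is $k^\times \bO(V)$, so we must show that $G$ contains $\bO(V)$. Let $s$ be a reflection and put $n=\dim V-1$. On a non-degenerate hyperplane, $s$ agrees with an element of $\SO(V)$. By density, $\pi(sv_1,\ldots,sv_n)=\pi(v_1,\ldots,v_n)$ for all $v_i$.

Let $A=v^\perp$, where $v \ne 0$ is isotropic. By homogeneity, some $g \in G$ agrees with $s$ on $A$. The quadratic form is non-zero on $A$, so $g \in \bO(V)$. Now $s^{-1}g$ is trivial on $A$, and hence on $V/A$, which is dual to $kv \subset A$. Thus $\det g=-1$, as required.
\end{proof}

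\begin{proof}[Proof of Theorem~\ref{thmB}]
Lemmas~\ref{lem:fin1}, \ref{lem:fin4} and~\ref{lem:fin5} show that no other groups occur. Conversely, let $G$ be on the list. Define a $\umu$-structure $\eta$ on $V$ as follows. In (a), take a basis of $(V/W)^*$. In (b), take the determinant, symplectic form or quadratic form. In (c), take both the quadratic form and the determinant.

In each case $g^*\eta=\sigma_g(\eta)$ for $g \in G$, where the $\sigma_g$ form a finite subgroup $\Gamma \subset \GL_{\umu}$. Moreover, two injections $i,j \colon U \to V$ with $i^*\eta=j^*\eta$ lie in the same $G$-orbit. This is linear algebra in (a) and for $\SL(V)$, and Witt's theorem for $\Sp(V)$ and $\bO(V)$. In (c), the two injections are conjugate under $\SO(V)$ unless their images are the two isotropic lines, which $G$ interchanges.

Take $\phi$ as in Lemma~\ref{lem:noether}. Then $\phi(\eta)$ is $G$-invariant. If $i^*\phi(\eta)=j^*\phi(\eta)$, then $j^*\eta=(gi)^*\eta$ for some $g \in G$, and so $j \in Gi$. Hence $\phi(\eta)$ is homogeneous. The case $U=V$ shows that its automorphism group is $G$.
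\end{proof}

\section{Small characteristic}

Let $k$ be any field of characteristic $p>0$. Let $F=\bigoplus_{e=1}^d F_e$ be a strict polynomial functor with finite dimensional values, where $F_e$ has degree $e$. We no longer assume that $d!$ is invertible. An \emph{$F$-space} is a vector space $V$ with an element of $F(V)^*$.

\subsection{Universal spaces}

\begin{lemma} \label{lem:charp}
If $[k:k^p] \le \aleph_0$ then a countable universal $F$-space exists.
\end{lemma}

\begin{proof}
We claim that there is a countable set $B_{n,e} \subset F_e(k^n)^*$ such that every element of $F_e(k^n)^*$ is a finite sum of elements $c^eb$, with $c \in k$ and $b \in B_{n,e}$. This is clear if $k$ is finite, so let $k$ be infinite.

Write $e=qm$, where $q$ is a power of $p$ and $m$ is prime to $p$. The sums of $m$th powers form an infinite subfield $K \subset k$. For $x \in k$, the polynomial $(x+t)^m$ maps $K$ to $K$, so its coefficient $mx$ lies in $K$. Thus $K=k$, and the sums of $e$th powers form the field $k^q$. Since $[k:k^q] \le \aleph_0$, we can take $B_{n,e}$ to be a $k^q$-basis.

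Let $V$ be the orthogonal sum of countably many copies of each $(k^n,b)$, for $b \in B_{n,e} \cup \{0\}$ and all $n$ and $e$. Given a structure $\omega=\sum_{i=1}^s c_i^{e_i}b_i$ on $k^n$, the map $v \mapsto (v,c_1v,\ldots,c_sv)$ embeds it in the sum of $(k^n,0)$ and the $(k^n,b_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Suppose $[k:k^p] \le \aleph_0$. We use the shifting argument of \cite[\S 3.2]{HS1}. Let $A$ be a finite $F$-space, and write $F(A \oplus U)=F(A) \oplus F'(U)$. Then $F'$ is a strict polynomial functor with $F'(0)=0$. Extensions of the structure on $A$ to $A \oplus U$ correspond to $F'$-structures on $U$. By Lemma~\ref{lem:charp}, some countable extension of $A$ contains every finite extension of $A$. This is the hypothesis of the categorical Fra\"iss\'e theorem \cite[Theorem~A.11(c)]{HS1}, which gives existence. Uniqueness is \cite[Proposition~A.7(b)]{HS1}.

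For the converse, let $F$ be the Frobenius twist. A structure on $V$ is then an additive map $f \colon V \to k$ with $f(cv)=c^pf(v)$. If $V$ is universal then $f$ is onto. If $V$ is also countable, then $k$ has countable dimension over $k^p$.
\end{proof}

\subsection{An exotic homogeneous space}

Finally, we show that the classification does not extend to all characteristics, even if $V_{\umu}$ is replaced by a universal space for an arbitrary strict polynomial functor.

\begin{proposition} \label{prop:char2}
Over $\overline{\mathbf{F}}_2$, there is a countable homogeneous space that is not of the form $\phi(W)$ for any functor $F$ as above, universal $F$-space $W$, and morphism $\phi$.
\end{proposition}

\begin{proof}
Let $X(U)$ be the set of pairs $(b,S)$, where $b$ is an alternating bilinear form on $U$ and $S$ is a 4-linear form, such that
\[
\sum_{\sigma \in \mathfrak{S}_4} S(v_{\sigma 1},v_{\sigma 2},v_{\sigma 3},v_{\sigma 4})=b_{12}b_{34}+b_{13}b_{24}+b_{14}b_{23}, \qquad b_{ij}=b(v_i,v_j).
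\]
Both sides are alternating. In a basis, this is therefore one condition for each set of four basis vectors, and it can be solved for one value of $S$ on that set. So every $b$ occurs.

These spaces also amalgamate. Given compatible structures on $A \oplus B$ and $A \oplus C$, choose an adapted basis and put $b(B,C)=0$. Then solve for $S$ on the four-element sets that meet both $B$ and $C$. As the field is countable, \cite[Theorem~A.11]{HS1} gives a countable homogeneous space $V$ whose finite subspaces are exactly the spaces in $X$.

Suppose $V=\phi(W)$. Then $\phi$ maps $F(U)^*$ onto $X(U)$. The $b$-component of $\phi$ is a natural linear map $L$ on $F_2(U)^*$, plus a function on $F_1(U)^*$ whose values have bounded rank. So $L \ne 0$. The functor of alternating forms is simple, so $L$ is onto. The functor of bilinear forms is projective \cite[\S 2]{FS}, so the map $\beta \mapsto \beta+\beta^t$ lifts through $L$. Composing with $\phi$, we get a natural polynomial map $\beta \mapsto S_\beta$ with $(\beta+\beta^t,S_\beta) \in X(U)$.

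By naturality, $S_\beta(v_1,v_2,v_3,v_4)$ is a linear combination of the products $\beta(v_i,v_j)\beta(v_l,v_m)$ with $\{i,j,l,m\}=\{1,2,3,4\}$. Each product is unchanged when its two factors are exchanged, so its sum over $\mathfrak{S}_4$ is zero in characteristic~2. Hence the Pfaffian of $\beta+\beta^t$ vanishes for all $\beta$ on $k^4$, which is false.
\end{proof}

\end{document}
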